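\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\e{\varepsilon}
\def\R{\mathbb{R}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}

\begin{document}

\title{On the instability of threshold solutions:\\ a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $u$ solve $u_t-\Delta u=f(x,u)$ on $(0,\infty)\times\R^N$ and converge to an unstable steady state $W\in H^1(\R^N)$. By a theorem of Nadin \cite{Nadin}, a small perturbation $h$ of the initial datum drives the solution above or below $W$ according to the sign of $\int_{\R^N}p(0,x)h(x)dx$, where $p$ is the positive adjoint solution. The original proof relies on the theory of principal Floquet bundles on $\R^N$.

We give a self-contained proof, which includes the construction of $p$ and uses only the comparison principle and the heat kernel. It is based on a single explicit subsolution, the principal eigenfunction minus a small decaying constant, and on the order relation that this subsolution defines.
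\end{abstract}


\section{Introduction and main result}

\subsection{The problem}

This paper deals with the dependence on the initial datum of the large time behaviour of
\begin{equation}\label{eq:main}
u_t-\Delta u=f(x,u)\quad\hbox{in }(0,\infty)\times\R^N,\qquad u(0,\cdot)=u_0,\quad 0\leq u_0\leq 1.
\end{equation}
For bistable nonlinearities, the transition from extinction to propagation along an increasing family of initial data is sharp. This was shown by Zlato\v{s} \cite{Zlatos}, and in greater generality by Du and Matano \cite{DuMatano} and by Pol\'a\v{c}ik \cite{Polacik}. At the transition, the solution typically converges to an unstable steady state $W$, called a threshold solution. If the corresponding datum $u_0$ is replaced by $u_0+h$, where $h$ is small and changes sign, on which side of $W$ does the solution end up?

The simplest example is $u_0=W$. The linearized equation is then autonomous, and its fastest growing mode is the principal eigenfunction $\varphi$. One thus expects the sign of $\int_{\R^N}\varphi h$ to decide. For a general $u_0$, Nadin \cite{Nadin} identified the weight that replaces $\varphi$: it is the initial value of a positive solution of the adjoint equation. He used this criterion to differentiate critical lengths and to characterize optimal initial data. We refer to \cite{ADHR} for recent progress on related questions. Our purpose is to give a short and elementary proof of the criterion.

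\subsection{Statement of the result}

The hypotheses are those of \cite{Nadin}. The function $f$ is measurable in $x$, and $\mathcal{C}^2$ in $u\in[0,1]$ uniformly in $x$. We fix $K>0$ such that $|\partial_uf|\leq K$ and $|\partial_u^2f|\leq K$, and we assume that for some $\sigma>0$,
\begin{equation}\label{H0}\tag{H0}
f(x,0)=f(x,1)=0\quad\hbox{and}\quad\partial_uf(x,0)\leq-\sigma\quad\hbox{for all }x\in\R^N.
\end{equation}
We also assume that
\begin{equation}\label{H1}\tag{H1}
W\in H^1(\R^N)\hbox{ is a positive unstable solution of }-\Delta W=f(x,W).
\end{equation}
Instability means that there are $\lambda<0$ and $\varphi\in H^1(\R^N)$ with
$$-\Delta\varphi-\partial_uf(x,W)\varphi=\lambda\varphi,\qquad\varphi>0,\qquad\|\varphi\|_\infty=1.$$
Here and below, $\|\cdot\|_q$ is the norm of $L^q(\R^N)$. Lastly, $u_0$ is measurable and the solution of (\ref{eq:main}) satisfies
\begin{equation}\label{H2}\tag{H2}
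\|u(t,\cdot)-W\|_\infty\to0\quad\hbox{as }t\to+\infty.
\end{equation}

By an \emph{adjoint solution} we mean a positive bounded solution of
\begin{equation}\label{eq:adj}
-p_t-\Delta p=\partial_uf\big(x,u(t,x)\big)p\quad\hbox{in }[0,\infty)\times\R^N.
\end{equation}

\begin{prop}\label{prop:p}
Assume (\ref{H0}), (\ref{H1}) and (\ref{H2}). Then there is an adjoint solution $p$. It is unique up to a positive factor, and $p(t,\cdot)\in L^1(\R^N)$ for all $t\geq0$.
\end{prop}

The function $p$ of \cite[Proposition 2.2]{Nadin} is bounded for $t\geq0$, by the estimates stated there, so it is the same function. We fix $p$ from now on. A perturbation $h$ is called admissible if $0\leq u_0+h\leq1$, and $u^h$ then denotes the solution of (\ref{eq:main}) starting from $u_0+h$.

\begin{thm}\label{thm:main}
Assume (\ref{H0}), (\ref{H1}) and (\ref{H2}). For every $c>0$, there are $\e>0$ and $\delta>0$ such that the following holds for all $q\in[1,\infty]$, all admissible $h\in L^q(\R^N)$ with $0<\|h\|_q\leq\e$, and all $x\in\R^N$:
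\begin{itemize}
\item if $\int_{\R^N}p(0,\cdot)h\geq c\|h\|_q$, then
$$\liminf_{t\to+\infty}u^h(t,x)\geq W(x)+\delta\|h\|_q\,\varphi(x)>W(x);$$
\item if $\int_{\R^N}p(0,\cdot)h\leq-c\|h\|_q$, then
$$\limsup_{t\to+\infty}u^h(t,x)\leq W(x)-\delta\|h\|_q\,\varphi(x)<W(x).$$
\end{itemize}
\end{thm}

This is Theorem 1.2 of \cite{Nadin}, in which $h\equiv0$ is implicitly excluded. The lower bound on the gap, and the fact that $\e$ does not depend on $q$, are by-products of our proof.

\subsection{Earlier work and method}

The only earlier proof known to us is that of \cite{Nadin}. It follows the linearized equation up to a large time and then applies a sign-changing subsolution. We keep this plan and replace both steps.

In \cite{Nadin}, the first step uses the results of H\'uska and Pol\'a\v{c}ik \cite{HP} on the existence, uniqueness and exponential separation of principal Floquet bundles on $\R^N$. For the second step, the bundle is approximated by Dirichlet bundles on large balls. These are renormalized in time by a lemma on least means, and glued to an exterior barrier by means of a Hopf lemma that is uniform in time.

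Here the subsolution is $\varphi(x)-\eta e^{-\gamma t}$, with $\eta$ and $\gamma$ small. Since it tends to $\varphi$, it gives the conclusion at all points $x$ at once. It also takes care of the linear step. Let us regard a function as nonnegative whenever it lies above $\kappa(\varphi-\eta)$ for some $\kappa\geq0$. The linearized equation preserves this order at large times. Moreover, the indicator function of a large ball dominates a positive constant for this order. A local Harnack inequality therefore becomes a global one, and the unboundedness of $\R^N$ is no longer an obstacle. No spectral gap is used, and no decay of $u_0$ at infinity is needed.

Several of the underlying ideas are classical. Subsolutions corrected by an exponentially decaying constant go back to Fife and McLeod \cite{FM}. The passage from a Harnack inequality to the decay of an oscillation is the argument of Moser \cite{Moser}, and of Birkhoff \cite{Birkhoff} and Hopf \cite{Hopf} for positive operators. H\'uska, Pol\'a\v{c}ik and Safonov \cite{HPS} derive exponential separation on bounded domains from a Harnack inequality for quotients of solutions. Adapting the cone to the operator is a familiar device in dynamics \cite{Liverani}. Lastly, the functions $1$ and $\varphi$ play the role of the two Lyapunov functions in the non-conservative Harris theorem of \cite{BCGM}; see also \cite{BCG} for time-dependent equations. We do not use any result from these papers.


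\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries: a subsolution and the associated order}

We extend $f(x,\cdot)$ to a $\mathcal{C}^1$ function on $\R$, affine on each side of $[0,1]$. Then $\partial_uf$ is bounded by $K$ and $K$-Lipschitz in $u$. We write $z(t)$ for $z(t,\cdot)$, we identify numbers with constant functions, and $\int$ stands for $\int_{\R^N}$. Set
$$a(t,x):=\partial_uf\big(x,u(t,x)\big),\qquad a_\infty(x):=\partial_uf\big(x,W(x)\big).$$
For $g\in L^\infty(\R^N)$, let $z(t)=U(t,s)g$, $t\geq s$, be the solution of
\begin{equation}\label{eq:lin}
z_t-\Delta z=az
\end{equation}
with $z(s)=g$. All solutions are bounded on bounded time intervals, so the comparison principle applies in $\R^N$ and in the exterior of a ball. In particular, if $G_t(x):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, then
\begin{equation}\label{eq:gauss}
e^{-K(t-s)}G_{t-s}*g\leq U(t,s)g\leq e^{K(t-s)}G_{t-s}*g\quad\hbox{for }g\geq0.
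\end{equation}
The transposed operator $U(t,s)^*$ obeys the same bounds, and (\ref{eq:adj}) amounts to $p(s)=U(t,s)^*p(t)$ for $0\leq s\leq t$. Hence $\int p(t)z(t)$ is constant in time if $p(t)\in L^1(\R^N)$ for all $t$.

The functions $W$ and $\varphi$ are bounded and have bounded Laplacians, so they are Lipschitz continuous. Being in $L^2(\R^N)$, they vanish at infinity. Let $\gamma:=\min\{-\lambda/2,\sigma/4\}$. By (\ref{H0}) and (\ref{H2}), there are a ball $B=\{|x|\leq R\}$ and a time $T\geq1$ such that
\begin{equation}\label{eq:BT}
a_\infty\leq-2\gamma\ \hbox{ outside }B,\qquad|a-a_\infty|\leq\gamma/2\ \hbox{ for }t\geq T.
\end{equation}
Define
$$\eta:=\frac{\gamma}{K+2\gamma}\min_B\varphi,\qquad\psi:=\varphi-\eta,\qquad\Psi(t,x):=\varphi(x)-\eta e^{-\gamma t}.$$
Note that $\psi=\Psi(0)\geq\eta$ on $B$, and that $|\Psi|\leq1$ for $t\geq0$.

\begin{lem}\label{lem:sub}
If $|b(t,x)-a_\infty(x)|\leq\gamma$, then $e^{\gamma t}\varphi$ and $\Psi$ are subsolutions of $z_t-\Delta z=bz$ in $(0,\infty)\times\R^N$.
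\end{lem}

\begin{proof}
One has $-\Delta\varphi-b\varphi=(\lambda+a_\infty-b)\varphi\leq-\gamma\varphi$, which is the first claim. It follows that
$$\Psi_t-\Delta\Psi-b\Psi\leq-\gamma\varphi+(a_\infty+2\gamma)\eta e^{-\gamma t}.$$
The right-hand side is nonpositive outside $B$ by (\ref{eq:BT}), and in $B$ by the choice of $\eta$.
\end{proof}

Taking $b=a(s+\cdot,\cdot)$, we obtain
\begin{equation}\label{eq:Upsi}
U(t,s)\psi\geq\varphi-\eta e^{-\gamma(t-s)}\geq\psi\quad\hbox{for }t\geq s\geq T.
\end{equation}
For bounded functions $g_1,g_2$ on $\R^N$, we now write
$$g_1\succeq g_2\quad\hbox{if}\quad g_1-g_2\geq\kappa\psi\ \hbox{ in }\R^N\hbox{ for some constant }\kappa\geq0.$$
This relation is transitive, and compatible with sums and with multiplication by nonnegative numbers. We will use the following properties without further mention:
\begin{itemize}
\item $g_1\geq g_2$ in $\R^N$ implies $g_1\succeq g_2$, which in turn implies $g_1\geq g_2$ in $B$;
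\item $U(t,s)$ preserves $\succeq$ for $t\geq s\geq T$, by (\ref{eq:Upsi}).
\end{itemize}

\subsection{The case of a perturbation which has a sign for the order $\succeq$}

\begin{prop}\label{prop:sign}
Let $h$ be admissible, $t_0\geq T$ and $d>0$, and fix a sign $\pm$. Assume that
$$\pm(u^h-u)(t_0)\succeq d\quad\hbox{and}\quad\|(u^h-u)(t_0)\|_\infty\leq\frac{\eta\gamma}{2K}.$$
Then $\liminf_{t\to+\infty}\pm\big(u^h(t,x)-W(x)\big)\geq d\,\varphi(x)$ for all $x\in\R^N$.
\end{prop}

\begin{proof}
As $\psi\leq1$, one has $\pm(u^h-u)(t_0)\geq\kappa\psi$ for some $\kappa\geq d$. Evaluating this at a point of $B$ gives $K\kappa\leq\gamma/2$. For $t\geq t_0$, let $\widetilde u(t):=u(t)\pm\kappa\Psi(t-t_0)$. Then
$$f(x,\widetilde u)-f(x,u)=b\,(\widetilde u-u),\quad\hbox{with }|b-a|\leq K\kappa\leq\gamma/2.$$
By (\ref{eq:BT}) and Lemma \ref{lem:sub}, $\widetilde u$ is a subsolution of (\ref{eq:main}) for the sign $+$, and a supersolution for the sign $-$. Hence $\pm(u^h-u)(t)\geq\kappa\Psi(t-t_0)$ for all $t\geq t_0$. We conclude by letting $t\to+\infty$.
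\end{proof}

\subsection{The linearized equation}

We start with the Harnack inequality for the order $\succeq$.

\begin{lem}\label{lem:harnack}
There is $\theta\in(0,1)$ such that, for all $t\geq T+1$ and $x\in B$, every solution $z$ of (\ref{eq:lin}) with $z(t-1)\succeq0$ satisfies
$$z(t+1)\succeq\theta\,z(t,x),$$
where the right-hand side is a constant function.
\end{lem}

\begin{proof}
The function $z(t-1)$ is the sum of a nonnegative multiple of $\psi$ and of a nonnegative function. By linearity, it is enough to treat each of them separately.

If $z(t-1)=\psi$, then $z(t,x)\leq e^K$ by (\ref{eq:gauss}), while $z(t+1)\succeq\eta(1-e^{-2\gamma})$ by (\ref{eq:Upsi}). So any $\theta\leq e^{-K}\eta(1-e^{-2\gamma})$ will do.

Assume now that $z(t-1)\geq0$. From $|y-\xi|^2\leq2|x-y|^2+2|x-\xi|^2$, we get
$$G_2(y-\xi)\geq2^{-N/2}e^{-|x-y|^2/4}\,G_1(x-\xi)\quad\hbox{for all }y,\xi\in\R^N.$$
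The set $D:=\{\varphi\geq\eta/2\}$ is bounded, so (\ref{eq:gauss}) yields $z(t+1)\geq c_0\,z(t,x)\mathbf{1}_D$, where $c_0>0$ depends only on $N$, $K$, $B$ and $D$. Since
$$\mathbf{1}_D\geq\varphi-\eta/2=\psi+\eta/2\succeq\eta/2,$$
any $\theta\leq c_0\eta/2$ will do.
\end{proof}

Let $v(t):=U(t,0)1$. By (\ref{eq:gauss}) and Lemma \ref{lem:sub},
\begin{equation}\label{eq:v}
v(t)\geq e^{-Kt}\ \hbox{ for }t\geq0,\qquad v(t)\geq e^{-KT}e^{\gamma(t-T)}\varphi\ \hbox{ for }t\geq T.
\end{equation}
The next lemma shows that every solution is eventually trapped between two close multiples of $v$.

\begin{lem}\label{lem:osc}
For all $s\geq0$ and $\rho>0$, there is $t_*\geq\max\{s,T\}$ with the following property. For every solution $z$ of (\ref{eq:lin}) on $[s,\infty)$ with $\|z(s)\|_\infty\leq1$, there is $\alpha\in\R$ such that
\begin{equation}\label{eq:osc}
\alpha v(t)\preceq z(t)\preceq(\alpha+\rho)v(t)\quad\hbox{for all }t\geq t_*.
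\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} Call a time $t$ \emph{good} if $v(t,x)=\|v(t)\|_\infty$ for some $x\in B$. We claim that there are arbitrarily large good times. Let $M_\tau$ be the maximum of $v$ over $[T,\tau]\times B$, attained at a time $t_\tau$. By (\ref{eq:v}), $M_\tau\to+\infty$ as $\tau\to+\infty$, and thus $t_\tau\to+\infty$. As $a\leq0$ outside $B$ for $t\geq T$, the constant $M_\tau$ is a supersolution there. Once $M_\tau\geq\|v(T)\|_\infty$, comparison gives $v\leq M_\tau$ on $[T,\tau]\times\R^N$, so that $t_\tau$ is good.

\smallskip

{\bf Step 2.} Let $t\geq\max\{s,T\}+1$ be good, with associated point $x\in B$, and assume that $\alpha v\preceq z\preceq\beta v$ at time $t-1$. Then $r:=z(t,x)/v(t,x)$ belongs to $[\alpha,\beta]$. Moreover, $v(t,x)\geq e^{-K}v(t+1)$ in $\R^N$ by (\ref{eq:gauss}). Applying Lemma \ref{lem:harnack} to $z-\alpha v$ and to $\beta v-z$, we find that at time $t+1$,
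$$z-\alpha v\succeq\theta e^{-K}(r-\alpha)\,v\quad\hbox{and}\quad\beta v-z\succeq\theta e^{-K}(\beta-r)\,v.$$
Therefore $\alpha'v\preceq z\preceq\beta'v$ from time $t+1$ on, with
$$\beta'-\alpha'=(1-\theta e^{-K})(\beta-\alpha).$$

By (\ref{eq:v}) and comparison, $|z|\leq e^{Ks}v$ on $[s,\infty)$, so we can start from $\beta=-\alpha=e^{Ks}$. Choose $n$ such that $2e^{Ks}(1-\theta e^{-K})^n\leq\rho$, and repeat the argument at $n$ good times which are at least $2$ apart. These times do not depend on $z$, and the lemma follows.
\end{proof}

It remains to locate $\alpha$. This is the role of the adjoint solution.

\begin{lem}\label{lem:pair}
Any adjoint solution $p$ satisfies $p(t)\in L^1(\R^N)$ for all $t\geq0$. If it is normalized by $\int p(0)=1$, then (\ref{eq:osc}) implies
\begin{equation}\label{eq:pair}
\alpha\leq\int p(s)z(s)\leq\alpha+\rho.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:BT}), $a\leq-\gamma$ outside $B$ for $t\geq T$. Comparison in this region, backward from a time $\tau$, gives
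$$p(t,x)\leq(\sup p)\Big(e^{-\sqrt\gamma(|x|-R)}+e^{-\gamma(\tau-t)}\Big)\quad\hbox{for }T\leq t\leq\tau,\ |x|\geq R.$$
Letting $\tau\to+\infty$, we see that $\sup_{t\geq T}\|p(t)\|_1<\infty$. For $t<T$, the function $p(t)=U(T,t)^*p(T)$ is integrable as well. Next, for $\tau\geq t\geq T$, (\ref{eq:Upsi}) yields
$$\int p(t)\psi=\int p(\tau)\,U(\tau,t)\psi\geq-\eta e^{-\gamma(\tau-t)}\|p(\tau)\|_1.$$
Letting $\tau\to+\infty$ again, we get $\int p(t)\psi\geq0$. We can thus integrate (\ref{eq:osc}) against $p(t)$. This gives (\ref{eq:pair}), because $\int p(t)v(t)=1$ and $\int p(t)z(t)=\int p(s)z(s)$.
\end{proof}

\subsection{General perturbations}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
Up to a change of $c$, we may assume that $\int p(0)=1$. Let $t_*\geq T\geq1$ be given by Lemma \ref{lem:osc} with $s=1$ and $\rho=ce^{-K}/2$, and let $\delta:=ce^{-Kt_*}/4$. Consider an admissible $h$ with $0<\|h\|_q\leq\e$ and $\pm\int p(0)h\geq c\|h\|_q$, where $\e$ will be chosen below. By H\"older's inequality,
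\begin{equation}\label{eq:holder}
G_t*|h|\leq\max\{1,t^{-N/2}\}\,\|h\|_q\quad\hbox{for all }t>0.
\end{equation}

Let $\dot u(t):=U(t,0)h$ and $z:=\pm e^{-K}\dot u/\|h\|_q$. Then $\|z(1)\|_\infty\leq1$ by (\ref{eq:gauss}) and (\ref{eq:holder}), so (\ref{eq:osc}) holds for some $\alpha$. As $\int p(1)z(1)=\int p(0)z(0)\geq2\rho$, (\ref{eq:pair}) gives $\alpha\geq\rho$. With (\ref{eq:v}), we obtain
\begin{equation}\label{eq:linsign}
\pm\dot u(t_*)\succeq\frac c2\,\|h\|_q\,v(t_*)\geq2\delta\|h\|_q.
\end{equation}

The difference $w:=u^h-u$ solves a linear equation whose coefficient is bounded by $K$. Hence $|w(t)|\leq e^{Kt}G_t*|h|$, and since $|w|\leq1$,
\begin{equation}\label{eq:w}
\|w(t)\|_\infty\leq\min\big\{1,\ \e e^{Kt}\max\{1,t^{-N/2}\}\big\}.
\end{equation}
By Taylor's formula,
$$|w_t-\Delta w-aw|\leq Kw^2\leq K\|w(t)\|_\infty\,e^{Kt}G_t*|h|.$$
Duhamel's formula, together with (\ref{eq:gauss}), the identity $G_{t_*-t}*G_t=G_{t_*}$ and (\ref{eq:holder}), then gives
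$$\|w(t_*)-\dot u(t_*)\|_\infty\leq Ke^{Kt_*}\|h\|_q\int_0^{t_*}\|w(t)\|_\infty\,dt.$$
By (\ref{eq:w}) and dominated convergence, we can choose $\e$, independently of $q$ and $h$, so that the right-hand side is at most $\delta\|h\|_q$ and $\|w(t_*)\|_\infty\leq\eta\gamma/(2K)$. It then follows from (\ref{eq:linsign}) that $\pm w(t_*)\succeq\delta\|h\|_q$. Proposition \ref{prop:sign}, with $t_0=t_*$ and $d=\delta\|h\|_q$, completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:p}}

The argument above applies to any adjoint solution. The same lemmas show that there is exactly one, up to a factor.

\begin{proof}[Proof of Proposition \ref{prop:p}.]
Integrability was proved in Lemma \ref{lem:pair}. If $p_1$ and $p_2$ are two normalized adjoint solutions, they both satisfy (\ref{eq:pair}), with the same $\alpha$. As $z(s)$ is arbitrary in the unit ball of $L^\infty(\R^N)$, we get $\|p_1(s)-p_2(s)\|_1\leq\rho$ for all $s\geq0$ and $\rho>0$. This proves uniqueness.

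For existence, let $p_\tau(s):=U(\tau,s)^*\mathbf{1}_B\big/\int_Bv(\tau)$ for $0\leq s\leq\tau$. With the notation of Lemma \ref{lem:osc}, integrating (\ref{eq:osc}) over $B$ gives
$$\int p_\tau(s)z(s)=\frac{\int_Bz(\tau)}{\int_Bv(\tau)}\in[\alpha,\alpha+\rho]\quad\hbox{for all }\tau\geq t_*.$$
As before, $\|p_\tau(s)-p_{\tau'}(s)\|_1\leq\rho$ for $\tau,\tau'\geq t_*$. Thus, for every $s\geq0$, $p_\tau(s)$ converges in $L^1(\R^N)$ to some $p(s)\geq0$ as $\tau\to+\infty$. The limit satisfies $p(s)=U(t,s)^*p(t)$ and $\int p(t)v(t)=1$, so it is positive by (\ref{eq:gauss}).

Lastly, we check that $p$ is bounded. For $\tau\geq t\geq T$, (\ref{eq:v}) gives $e^{KT}v(t)\geq\varphi\succeq\eta$, and hence $e^{KT}v(\tau)\succeq\eta\,U(\tau,t)1$. Integrating over $B$, we get $\|p_\tau(t)\|_1\leq e^{KT}/\eta$. As $G_T\leq1$, we conclude from (\ref{eq:gauss}) that
$$\|p(s)\|_\infty\leq e^{KT}\|p(s+T)\|_1\leq e^{2KT}/\eta\quad\hbox{for all }s\geq0,$$
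so $p$ is an adjoint solution.
\end{proof}


\end{document}
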